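\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\form}[1]{\langle #1 \rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\td}{\operatorname{td}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps in the splitting pattern]{On the gaps in the splitting pattern of a quasilinear quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an anisotropic quasilinear quadratic form over a field of characteristic 2, and let $2^\nu$ be the largest power of 2 dividing $\dim\phi-i_1(\phi)$. We show that if the defect index of $\phi$ over an extension field is at most $\frac12\dim\phi$, then it is not congruent to any of $1,\dots,i_1(\phi)-1$ modulo $2^\nu$. In this range, $\dim\phi$ and $i_1(\phi)$ impose no other restriction. As a special case, we prove S. Scully's conjecture that the gaps coming from A. Vishik's ``excellent connections'' are also present for quasilinear forms.
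\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an anisotropic quadratic form of dimension $>1$ over a field of characteristic different from 2. The Witt indices which $q$ acquires over extension fields make up its \emph{splitting pattern}, and M. Knebusch \cite{Knebusch} showed that they are all attained along a single tower of function fields of quadrics. The smallest nonzero one is denoted by $i_1(q)$. By a theorem of N. Karpenko \cite{Karpenko}, it is at most the largest power of 2 dividing $\dim q-i_1(q)$.

The integer $i_1(q)$ also forces gaps higher up in the splitting pattern. Every positive integer $d$ has a unique expression
\[ d=2^{r_1}-2^{r_2}+\dots+(-1)^{s-1}2^{r_s},\qquad r_1>\dots>r_{s-1}>r_s+1\geq 1, \]
and for $l\in[1,s]$ we put
\begin{equation}\label{eqD} D_l(d)=\tfrac12(d-d_l),\qquad\text{where } d_l=2^{r_l}-2^{r_{l+1}}+\dots+(-1)^{s-l}2^{r_s}. \end{equation}
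The following result is a consequence of the ``excellent connections'' in the motives of quadrics.

\begin{theorem}[{A. Vishik, \cite[Theorem 2.1, Proposition 2.6]{Vishik}}]\label{vishik} Let $q$ be as above, and let $d=\dim q-i_1(q)$. For every $l$, the Witt index of $q$ over any extension field is either $\leq D_l(d)$ or $\geq D_l(d)+i_1(q)$. \end{theorem}

Vishik's proof uses Steenrod operations. Thanks to E. Primozic \cite{Primozic}, it now applies to nondegenerate forms in characteristic 2 as well (cf. \cite{ScullyZhu}). It does not apply to \emph{quasilinear} forms, that is, to the forms $a_1X_1^2+\dots+a_NX_N^2$ in characteristic 2, whose quadrics have no smooth point. For such a form $\phi$, the Witt index is replaced by the \emph{defect index} $i_0(\phi)$, the dimension of the space of isotropic vectors. If $\phi$ is anisotropic, then $i_1(\phi)$ is its defect index over the function field of its own quadric. Knebusch's tower can still be built, but it may miss some of the indices $i_0(\phi_L)$ (\cite[Example 8.15]{HL1}). Statements which are valid for all extensions $L$ therefore need separate arguments. One such statement is the analogue of the ``outer'' excellent connections.

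\begin{theorem}[{S. Scully, \cite[Theorem 9.2]{Scully1}}]\label{outer} Let $\phi$ be an anisotropic quasilinear quadratic form of dimension $2^n+m$, where $1\leq m\leq 2^n$. For every extension $L$ of the base field, either $i_0(\phi_L)\leq m-i_1(\phi)$ or $i_0(\phi_L)\geq m$. \end{theorem}

Scully later proved the quasilinear case of Karpenko's theorem, and found all the sequences of indices which can occur along Knebusch's tower \cite{Scully2}. In the same article he asked which restrictions these indices impose on the full splitting pattern, and made the following conjecture.

\begin{conjecture}[S. Scully, \cite{Scully2}]\label{conj} Let $\phi$ be an anisotropic quasilinear quadratic form of dimension $>1$, and let $d=\dim\phi-i_1(\phi)$. For every $l$ and every extension $L$ of the base field, either $i_0(\phi_L)\leq D_l(d)$ or $i_0(\phi_L)\geq D_l(d)+i_1(\phi)$. \end{conjecture}

The case $l=1$ is the minimality of $i_1(\phi)$, the case $l=2$ follows from Theorem \ref{outer}, and further evidence is given in \cite{Scully2}. As far as we know, the general case has remained open. Since then, K. Zemkov\'a \cite{Zemkova} has computed the full splitting patterns of some families of forms. For $L$ the function field of a second form $\psi$, the articles \cite{Scully3,Scully4} give strong restrictions on $i_0(\phi_L)$ in terms of $\dim\phi$ and invariants of $\psi$.

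In this article we prove Conjecture \ref{conj}, and show that the gaps which it predicts belong to a whole arithmetic progression of gaps.

\begin{theorem}\label{main} Let $\phi$ be an anisotropic quasilinear quadratic form of dimension $>1$ over a field $F$ of characteristic 2. Let $d=\dim\phi-i_1(\phi)$, and let $2^\nu$ be the largest power of 2 dividing $d$. If $L$ is a field extension of $F$ such that $\dim(\phi_L)_{an}>d/2$, then
\[ i_0(\phi_L)\not\equiv 1,2,\dots,i_1(\phi)-1 \pmod{2^\nu}. \]
\end{theorem}

\begin{corollary}\label{gaps} Let $\phi$, $d$ and $\nu$ be as above, and let $D$ be a multiple of $2^\nu$ with $0\leq D<d/2$. For every field extension $L$ of $F$, either $i_0(\phi_L)\leq D$ or $i_0(\phi_L)\geq D+i_1(\phi)$. In particular, Conjecture \ref{conj} is true. \end{corollary}

For example, suppose that $\dim\phi=2^n\geq 8$ and $i_1(\phi)=2$. The conjecture excludes the two indices $1$ and $2^{n-1}-1$, whereas Corollary \ref{gaps} excludes every odd index below $2^{n-1}$.

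Our result is optimal for indices up to $\frac12\dim\phi$. This is the range in which Witt indices lie in the classical theory. It also contains every index which $\phi$ attains over the function field of a quadric (cf. \cite[Lemmas 3.6 and 4.3]{Scully1}).

\begin{theorem}\label{list} Let $N$, $i$ and $k$ be integers with $1\leq i<N$ and $0\leq k\leq N/2$, and let $2^\nu$ be the largest power of 2 dividing $N-i$. Then (1) and (2) below are equivalent.
\begin{enumerate}
\item[$\mathrm{(1)}$] There exist an extension $F\subset L$ of fields of characteristic 2 and an anisotropic quasilinear quadratic form $\phi$ over $F$ with $\dim\phi=N$, $i_1(\phi)=i$ and $i_0(\phi_L)=k$.
\item[$\mathrm{(2)}$] $i\leq 2^\nu$ and $k\not\equiv 1,\dots,i-1\pmod{2^\nu}$.
\end{enumerate}
\end{theorem}

For $i\leq 2$ we also settle the remaining range $k>N/2$. For $i\geq3$ we do not obtain the complete list in that range (see Remarks \ref{final}).

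The proof of Theorem \ref{main} is geometric. By work of B. Totaro \cite{Totaro}, the quadric of $\phi$ is ruled by linear spaces of dimension $i_1(\phi)-1$. In \S 3 we single out certain \emph{focal points} on these spaces, and show that they sweep out a set of small dimension. In \S 4 we prove a statement about subvarieties of odd degree, which is the source of the powers of 2. In \S 5 we degenerate the ruling towards the isotropic subspace of $\phi_L$, and obtain a projective variety $S$ over $L$. In \S 6 we show that a forbidden index would make an intersection number on $S$ both odd and even.

From now on, all fields have characteristic 2, and $\Omega$ denotes an algebraically closed field. A \emph{variety} is an integral separated scheme of finite type over a field, and $\PP(V)$ is the space of lines in $V$. If $z$ is an $\Omega$-point of a scheme over a field $M$, then $\td_M z$ denotes the transcendence degree over $M$ of the residue field of the underlying point. Purely inseparable base change is a homeomorphism, so a closed or open condition defined over the perfect closure of $M$ determines a closed or open subset over $M$.

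\section{Quasilinear quadratic forms}

\subsection{Basic facts.} By a \emph{form} over a field $F$ we mean a quasilinear quadratic form $\phi=\form{a_1,\dots,a_N}=\sum a_jX_j^2$. Its values make up an $F^2$-subspace $D(\phi)$ of $F$. We have $\phi\simeq\phi_{an}\oplus(i_0(\phi)\cdot\form{0})$, where $\phi_{an}$ is anisotropic of dimension $\dim_{F^2}D(\phi)$. We refer to \cite{Hoffmann2} for the general theory, from which we need the following results.

\begin{proposition}\label{known} Let $\phi$ be an anisotropic form of dimension $>1$ over $F$, and let $d=\dim\phi-i_1(\phi)$.
\begin{enumerate}
\item[$\mathrm{(1)}$] $\phi$ stays anisotropic over separable extensions of $F$ \textup{(\cite[Proposition 5.3]{Hoffmann2})}.
\item[$\mathrm{(2)}$] If $a\in F\setminus F^2$ and $i_0(\phi_{F(\sqrt a)})=m>0$, then $\phi$ has a subform $\form{1,a}\otimes\tau$ with $\dim\tau=m$ \textup{(\cite[Corollary 3.11]{Scully1})}.
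\item[$\mathrm{(3)}$] If $\phi_L$ is isotropic, then $i_0(\phi_L)\geq i_1(\phi)$ \textup{(\cite[Corollary 4.8]{Scully1})}.
\item[$\mathrm{(4)}$] If $\psi\subset\phi$ is a subform of dimension $>d$, then $i_1(\psi)=\dim\psi-d$ \textup{(\cite[Corollary 5.6]{Scully1})}.
\item[$\mathrm{(5)}$] $i_1(\phi)$ is at most the largest power of 2 dividing $d$ \textup{(\cite[Theorem 1.3]{Scully2})}.
\end{enumerate}
\end{proposition}

\subsection{The algebra of square roots.}\label{algebra} Let $\phi=\form{a_1,\dots,a_N}$ be anisotropic, and put
\[ K=F(\sqrt{a_1},\dots,\sqrt{a_N}),\qquad V=F\sqrt{a_1}\oplus\dots\oplus F\sqrt{a_N}\subset K. \]
We identify $\phi$ with the form $v\mapsto v^2$ on $V$. For a commutative $F$-algebra $R$, we write $K_R=K\otimes_FR$ and $V_R=V\otimes_FR$. The square of any element of $K_R$ lies in $R$. Hence, for a field $E\supset F$, the ring $K_E$ is local, and its maximal ideal $\mm_E$ consists of the elements of square zero. The isotropic subspace of $\phi_E$ is $V_E\cap\mm_E$.

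More generally, let $A$ be a nonzero finite commutative $\Omega$-algebra in which all squares are scalars. For $z\in A$, let $\varepsilon(z)$ be the square root of $z^2$ in $\Omega$, and put
\[ \dot z=z+\varepsilon(z). \]
The map $z\mapsto\dot z$ is $\Omega$-linear and commutes with algebra homomorphisms. Its kernel is $\Omega$, and its image is the ideal of elements of square zero. If $A$ is defined over a subfield $M$ of $\Omega$, then this map is defined over the perfect closure of $M$.

\section{Focal points of quasilinear quadrics}

In this section, $\phi$ is an anisotropic form of dimension $N$ over $F$ with $i=i_1(\phi)\geq2$. We put $d=N-i$, which is even by Proposition \ref{known} (5). We keep the notation of \S\ref{algebra}, and write $[K:F]=2n$.

\subsection{General isotropic vectors.} Let $X$ be the affine quadric $\{\phi=0\}$. It is a variety over $F$. We say that an isotropic vector $v\in V_E$ over a field $E\supset F$ is \emph{general} if
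\[ \dim_E vK_E=n\qquad\text{and}\qquad\dim_E vV_E=d. \]
In this case the annihilator of $v$ in $K_E$ is $vK_E$, because $v^2=0$. Hence
\[ \Lambda(v)=\{w\in V_E\mid vw=0\}=V_E\cap vK_E, \]
and this space has dimension $i$.

\begin{lemma}\label{general} The general vectors are the points of a dense open subscheme $X^\circ\subset X$ which is stable under scaling.
\begin{proof} By semicontinuity of the rank, it suffices to show that the generic point $v=\sum\sqrt{a_j}\otimes x_j$ of $X$ is general. Its residue field $E$ is a quadratic extension of the purely transcendental extension $E_0=F(x_2,\dots,x_N)$ of $F$. The ring $K_{E_0}$ is a field, and $K_E=K_{E_0}\oplus K_{E_0}v$. Therefore $vK_E$ has dimension $n$, and it coincides with both $\mm_E$ and the annihilator of $v$. Since $\dim(V_E\cap\mm_E)=i$, we get $\dim vV_E=d$. \end{proof}
\end{lemma}

The next lemma is a version of Scully's divisibility theorem \cite[Theorem 5.1]{Scully2}. We give a direct proof.

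\begin{lemma}\label{stable} If $v\in V_E$ is general and $w\in\Lambda(v)$, then $wV_E\subset vV_E$.
\begin{proof} Multiplication by the tautological vector is a map $V\otimes\mathcal O\to K\otimes\mathcal O$ of constant rank on the reduced scheme $X^\circ$. Its kernel is therefore a subbundle, with fibre $\Lambda(v)$ at $v$. Let $z\in V_E$, and let $E[\theta]$ be the ring of dual numbers. Since $(v+\theta z)^2=0$, the vector $v+\theta z$ is an $E[\theta]$-point of $X^\circ$. Lifting $w$ to the pullback of the kernel bundle, we find $z'\in V_E$ with $(v+\theta z)(w+\theta z')=0$. The coefficient of $\theta$ gives $wz=vz'$. \end{proof}
\end{lemma}

\subsection{The dimension of the focal locus.} We borrow a term from the classical geometry of line congruences.

\begin{definition} A nonzero vector $p\in V_\Omega$ is \emph{focal} if $p\in v\mm_\Omega$ for some general $v\in V_\Omega$. \end{definition}

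\begin{proposition}\label{focal} Let $p\in V_\Omega$ be focal, and let $[p]$ be the corresponding point of $\PP(V)$.
\begin{enumerate}
\item[$\mathrm{(1)}$] $\dim pV_\Omega\leq d/2$.
\item[$\mathrm{(2)}$] $\td_F[p]\leq d/2+i-3$.
\end{enumerate}
\begin{proof} Write $p=vq$ with $v$ general and $q^2=0$. Then $p\in\Lambda(v)$, so $q(vV_\Omega)=pV_\Omega\subset vV_\Omega$ by Lemma \ref{stable}. Thus $pV_\Omega$ is the image of an endomorphism of square zero of a space of dimension $d$. This proves (1).

For (2), let $\Gamma$ be the set of all pairs $(v,p)$ with $v\in X^\circ(\Omega)$ and $0\neq p\in V_\Omega\cap v\mm_\Omega$. It is constructible and defined over the algebraic closure $\overline F$ of $F$. Since $vK_\Omega=\Omega v\oplus v\mm_\Omega$, the space $V_\Omega\cap v\mm_\Omega$ is a hyperplane in $\Lambda(v)$. Hence
\[ \dim\Gamma=(d+i-1)+(i-1). \]
Now fix $(v,p)\in\Gamma$, and let $Z=\{z\in V_\Omega\mid zp=0\}$. This linear space consists of nonunits, so it lies in $X(\Omega)$. It contains $v$, so its general vectors form a dense open subset. By (1), $\dim Z\geq d/2+i$. If $v'\in Z$ is general, then $p=v'q'$ for some $q'\in K_\Omega$. Here $q'$ is not a unit, because $\dim pK_\Omega\leq\dim v\mm_\Omega<n$. Hence $(v',p)\in\Gamma$.

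All nonempty fibres of the projection $(v,p)\mapsto p$ therefore have dimension $\geq d/2+i$. It follows that the focal vectors form a constructible cone of dimension $\leq d/2+i-2$. As this cone is defined over $\overline F$, we obtain (2). \end{proof}
\end{proposition}

\section{Subvarieties of odd degree}

This section is independent of the previous one. Its proof repeatedly halves the degree of a purely inseparable extension by a generic base change. This device is modelled on the proofs of the separation theorem (\cite{Hoffmann1}, \cite{HL2}; cf. also \cite[\S 7.1]{Scully1}). The conclusion was suggested by the special role of the dimensions $2^r-1$ in Rost's degree formula (cf. \cite{Merkurjev}, \cite{Haution}), but that formula is not used.

Let $M\subset H$ be a finite field extension with $H^2\subset M$. We write $H/M$ for the quotient vector space, and $H_E=H\otimes_ME$ for a field $E\supset M$.

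\begin{proposition}\label{odd} Let $C\subset\PP(H/M)$ be a closed subvariety of odd degree, and let $q\in H_\Omega$ represent an $\Omega$-point lying over the generic point of $C$. Suppose that $\dot q\in pH_\Omega$ for some $p\in H_\Omega$ with $p^2=0$. Then there is an integer $r\geq0$ such that
\[ \dim C\leq 2^{r+1}-2\qquad\text{and}\qquad \td_M[p]\geq 2^r-1. \]
\begin{proof} Note that $H\neq M$, and that $p\neq0$ because $\dot q\neq0$. Write $[H:M]=2^{h+1}$. We use induction on $h$. Since $\dim\PP(H/M)=2^{h+1}-2$, we can take $r=h$ if $\td_M[p]\geq2^h-1$. Assume then that $\td_M[p]<2^h-1$. In particular, $h\geq1$. We are free to enlarge $\Omega$.

Let $Y\subset\PP(H)$ be the closure of the point underlying $[p]$. Let $\Sigma\subset H_\Omega$ be the Zariski closure of the union of the ideals $p'H_\Omega$, for $[p']\in Y(\Omega)$. The set $\Sigma$ is defined over the perfect closure of $M$, and is stable under multiplication by elements of $H_\Omega$. Each $p'$ has square zero, so $\dim p'H_\Omega\leq2^h$, and therefore
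\begin{equation}\label{eqsigma} \dim\Sigma\leq\dim Y+2^h<2^{h+1}-1. \end{equation}
The condition $\dot z\in\Sigma$ defines a closed subset of $\PP(H/M)$. It holds for $z=q$, and hence at every $\Omega$-point of $C$.

Let $(b_j)$ be an $M$-basis of $H$. Choose elements $X_j\in\Omega$ which are algebraically independent over the field generated over $M$ by the coordinates of $q$, and put $\xi=\sum b_j\otimes X_j$. The linear map $z\mapsto\dot z$ has rank $2^{h+1}-1$, so \eqref{eqsigma} shows that
\[ \dot\xi\notin\Sigma. \]
Let $M_1$ be the field generated over $M$ by the $X_j$. Then $H_{M_1}$ is a field and $\xi\notin M_1$, so $M'=M_1(\varepsilon(\xi))$ is a quadratic extension of $M_1$. We have $H_{M'}=H_{M_1}\oplus H_{M_1}\dot\xi$. Hence $H'=H_{M'}/\dot\xi H_{M'}$ is a field of degree $2^h$ over $M'$. The quotient map $\rho$ induces a linear projection
\[ \PP(H_{M'}/M')\dashrightarrow\PP(H'/M'). \]
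As $M'$ is purely inseparable over a purely transcendental extension of $M$, the scheme $C_1=(C_{M'})_{red}$ is a variety. Its degree divides that of $C$, and $q$ lies over its generic point.

We claim that no closed point of odd degree on $C_1$ lies in the centre of the projection. Such a point would have residue field $E\subset\Omega$ separable over $M'$, and would be represented by a nonzero element $\dot\xi g$ with $g\in H_E$. This element has square zero, so it belongs to $\Sigma$. Now $g\notin\dot\xi H_E$, and $H_E/\dot\xi H_E=H'\otimes_{M'}E$ is a field. Therefore $g$ is a unit, and we get $\dot\xi\in\Sigma$, which is false. This proves the claim.

By Lemma \ref{image}, the closure $C'\subset\PP(H'/M')$ of the image of $C_1$ has odd degree and the same dimension as $C$. The element $\rho(q)$ lies over its generic point. Moreover, $0\neq\rho(\dot q)\in\rho(p)H'_\Omega$ and $\td_{M'}[\rho(p)]\leq\td_M[p]$. We conclude by applying the induction hypothesis to $C'$. \end{proof}
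\end{proposition}

\section{Degeneration towards an isotropic subspace}

We return to the notation of \S 3. Let $L$ be a field extension of $F$, and put
\[ k=i_0(\phi_L),\qquad k'=\dim(\phi_L)_{an}, \]
so that $k+k'=d+i$. In this section we make two assumptions.
\begin{itemize}
\item[(A1)] $k'>d/2$.
\item[(A2)] $L=L'(\alpha)$, where $F\subset L'$, $\alpha^2=a\in L'$ and $i_0(\phi_{L'})<k$.
\end{itemize}
Let $\pi\colon K_L\to H=K_L/\mm_L$ be the residue map, and put
\[ W=V_L\cap\mm_L,\qquad U=\pi(V_L)\subset H,\qquad \PP=\PP(W)\times\PP(U). \]
The $L$-spaces $W$ and $U$ have dimensions $k$ and $k'$. For a field $E\supset L$, the symbols $W_E$, $U_E$ and $H_E$ denote tensor products with $E$ over $L$, and we again write $\pi$ for the induced map $K_E\to H_E$.

\subsection{Admissible points.} Let $\mathrm{Fl}$ be the $L$-variety of flags $J\subset G$ of subspaces of $K_L$ with $\dim J=n$ and $\dim G=n+2$.

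\begin{definition} An $\Omega$-point $([t],[u],J,G)$ of $\PP\times\mathrm{Fl}$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $J$ is an ideal of $K_\Omega$, $\pi(J)=0$, $tJ=0$ and $1\in G$;
\item[(b)] $tG\subset W_\Omega$ and $u\pi(G)\subset U_\Omega$;
\item[(c)] for each $q\in G$, the map $V_\Omega\to K_\Omega/J$ given by multiplication by $\dot q$ has rank $\leq d/2$.
\end{itemize}
In this case we can write $G=J\oplus\Omega\oplus\Omega q$, and $\dot q\in G$ is unique modulo $J$ up to a nonzero scalar. The point is \emph{nondegenerate} if $u^2$, $t\dot q$ and $\pi(\dot q)$ are all nonzero. We then put
\[ \Phi([t],[u],J,G)=\big([t\dot q],[u\pi(\dot q)]\big)\in\PP(\Omega). \]
\end{definition}

Admissibility is a closed condition, and nondegeneracy is an open condition on the admissible points. The map $\Phi$ is a morphism over the perfect closure of $L$, so it induces a continuous map on underlying spaces over $L$. Assumption (A1) is used only in the following lemma.

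\begin{lemma}\label{nondeg} An admissible point which is defined over a separable extension $E$ of $L$ is nondegenerate.
\begin{proof} We may choose $t$, $u$ and $q$ over $E$. Since $H_E$ is a field, we have $u^2\neq0$, and every element of $K_E$ with nonzero image under $\pi$ is a unit.

Suppose that $\pi(q)\in E$. Then $\varepsilon(q)\in E$, so $\dot q\in K_E$. Since $\dot q\notin J$ and $J$ is an ideal, the kernel of $\dot q\colon V_E\to K_E/J$ contains no unit, and so lies in $W_E$. This map thus has rank $\geq k'>d/2$, contrary to (c).

Hence $\pi(q)\notin E$, which gives $\pi(\dot q)\neq0$. It also shows that $q+c$ is a unit for every $c\in E$. Therefore $t$ and $tq$ are linearly independent, and $t\dot q\neq0$. \end{proof}
\end{lemma}

\subsection{Construction of the family.} Let $\mathcal J\subset\mathcal G$ be the tautological bundles of $\mathrm{Fl}$. On any subvariety of $\PP\times\mathrm{Fl}$ consisting of admissible points, we have the line bundle $\mathcal E=\mathcal G/(\mathcal J\oplus\mathcal O\cdot1)$.

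\begin{proposition}\label{family} There is a closed subvariety $S\subset\PP\times\mathrm{Fl}$ with the following properties.
\begin{enumerate}
\item[$\mathrm{(1)}$] Every geometric point of $S$ is admissible.
\item[$\mathrm{(2)}$] The generic fibre of $S\to\PP$ is a projective space of dimension $i-2$, on which $\mathcal E$ restricts to $\mathcal O(-1)$. In particular, $\dim S=d+2i-4$.
\item[$\mathrm{(3)}$] A geometric generic point $s$ of $S$ is nondegenerate, and $\td_L\Phi(s)\leq d/2+i-3$.
\end{enumerate}
\begin{proof} \emph{Step 1: coordinates.} Let $m=k-i_0(\phi_{L'})\geq1$. Applying Proposition \ref{known} (2) to $(\phi_{L'})_{an}$, we find a basis $b_1,\dots,b_{k'},c_1,\dots,c_k$ of $V_{L'}$ such that
\[ c_j^2=ab_j^2\quad(j\leq m),\qquad c_j^2=0\quad(j>m). \]
For a variable $T$, put $c_j(T)=c_j+Tb_j$ if $j\leq m$, and $c_j(T)=c_j$ otherwise. The $c_j(\alpha)$ form a basis of $W$, and so the $\pi(b_j)$ form a basis of $U$. For tuples $\mathbf t=(t_1,\dots,t_k)$ and $\mathbf u=(u_1,\dots,u_{k'})$, put
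\[ A(\mathbf t)=\sum_{j\leq m}b_j^2t_j^2,\qquad B(\mathbf u)=\sum_{j\leq k'}b_j^2u_j^2. \]
The form $B$ is anisotropic over $L$, and
\begin{equation}\label{eqsquare} \Big(\sum t_jc_j(T)+\sum u_jb_j\Big)^2=(T^2+a)A(\mathbf t)+B(\mathbf u). \end{equation}

\emph{Step 2: a general vector which specialises into $W$.} Set $t_1=u_1=1$, and let the other $t_j$ and $u_j$ be indeterminates. Then $\kappa=L(\mathbf t,\mathbf u)$ is the function field of $\PP$, and the generic point of $\PP$ is given by $t=\sum t_jc_j(\alpha)$ and $u=\sum u_j\pi(b_j)$. Consider the ring
\[ L'(\mathbf t,\mathbf u)[T,\lambda]\big/\big((T^2+a)A(\mathbf t)+\lambda^2B(\mathbf u)\big). \]
The element $\lambda$ is not a zero divisor, and the quotient by $\lambda$ is the field $\kappa$, with $T$ mapping to $\alpha$. The localisation $R$ at $(\lambda)$ is therefore a discrete valuation ring with residue field $\kappa$. Put
\[ v=\sum t_jc_j(T)+\lambda\sum u_jb_j\in V_R. \]
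This vector is isotropic by \eqref{eqsquare}, and it reduces to $t$. The fraction field of $R$ has transcendence degree $N-1$ over $L'$. It is generated by $T$ and the coordinates of $v$ in the basis $(b_j,c_j)$, one of which is 1. Hence $\td_F[v]\geq N-2$, so $[v]$ lies over the generic point of the projective quadric of $\phi$. By Lemma \ref{general}, $v$ is general.

It follows that
\[ J_R=\{z\in K_R\mid vz=0\}\qquad\text{and}\qquad Q_R=\{z\in K_R\mid vz\in V_R\} \]
have ranks $n$ and $n+i$. Both are saturated in $K_R$, so they reduce to subspaces $J\subset Q$ of $K_\kappa$ of these dimensions. The space $J$ is an ideal, $tJ=0$ and $1\in Q$. The elements of $J$ have square zero and $H_\kappa$ is a field, so $\pi(J)=0$.

\emph{Step 3: the limit of $\Lambda(v)$.} Let $\tilde q\in Q_R$, with reduction $q\in Q$. We claim that there are $t_j',u_j'\in R$ such that
\begin{equation}\label{eqlimit} v\tilde q=\sum t_j'c_j(T)+\lambda\sum u_j'b_j,\qquad tq=\sum \bar t_j'c_j(\alpha),\qquad u\pi(q)=\sum\bar u_j'\pi(b_j), \end{equation}
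where bars denote reduction.

Write $v\tilde q=\sum t_j'c_j(T)+\sum u_j''b_j$ with coefficients in $R$. This vector is isotropic and $T^2+a\in\lambda^2R$, so \eqref{eqsquare} gives $B(\bar{\mathbf u}'')=0$. As $B$ is anisotropic over $\kappa$, we have $\mathbf u''=\lambda\mathbf u'$ with $u'_j\in R$. This proves the first two equalities.

For the third, compare the relations $(T^2+a)A(\mathbf t)=\lambda^2B(\mathbf u)$ and $(T^2+a)A(\mathbf t')=\lambda^2B(\mathbf u')$. They give
\begin{equation}\label{eqcross} A(\mathbf t)B(\mathbf u')=A(\mathbf t')B(\mathbf u). \end{equation}
Let $H'=K_{L'}/\mm_{L'}$, and let $\beta$ be the image of $c_1/b_1$ in this field. Then $\beta^2=a$. In $H'$ we thus have $c_j=\beta b_j$ for $j\leq m$, and $c_j=0$ for $j>m$. Let $\sigma\colon K_\kappa\to H'\otimes_{L'}\kappa$ be the natural map, and let $f=\beta\otimes1+1\otimes\alpha$. We have $f\neq0$, since $\alpha\notin L'$. Applying $\sigma$ to the second equality of \eqref{eqlimit}, we get
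\[ f\cdot\sigma\Big(q\sum_{j\leq m}t_jb_j+\sum_{j\leq m}\bar t_j'b_j\Big)=0. \]
The element in brackets is therefore not a unit of $K_\kappa$, so its square vanishes. This means that $A(\bar{\mathbf t}')=q^2A(\mathbf t)$. Since $A(\mathbf t)\neq0$, \eqref{eqcross} now gives $B(\bar{\mathbf u}')=q^2B(\mathbf u)$. The two sides of the third equality of \eqref{eqlimit} thus have the same square in the field $H_\kappa$, and the claim follows.

\emph{Step 4: the variety $S$.} The points $([t],[u],J,G)$ with $J\oplus\kappa\subset G\subset Q$ form a copy of $\PP(Q/(J\oplus\kappa))$ in the generic fibre of $\PP\times\mathrm{Fl}\to\PP$. Let $S$ be its closure. By Steps 2 and 3, conditions (a) and (b) hold at the generic point of $S$, and hence on all of $S$. Property (2) holds by construction.

Choose $q_1,\dots,q_{i-1}\in Q_R$ which, together with 1, give a basis of $Q_R/J_R$. Let $z_1,\dots,z_{i-1}$ be indeterminates, and let $\Omega$ be an algebraic closure of the fraction field of $R[z_1,\dots,z_{i-1}]$. Let $R'$ be a valuation ring of $\Omega$ dominating $R[z_1,\dots,z_{i-1}]_{(\lambda)}$. Its residue field is algebraically closed and contains $\kappa(z_1,\dots,z_{i-1})$. The reduction $q$ of $\sum z_jq_j$ defines a geometric generic point $s$ of $S$. Put
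\[ \tilde q=\sum z_jq_j+\varepsilon\Big(\sum z_jq_j\Big)\in Q_R\otimes_RR',\qquad p=v\tilde q. \]
The element $\tilde q$ has square zero, reduces to $\dot q$, and does not lie in $J_R\otimes_R\Omega$. Hence $p$ is a focal vector.

Multiplication by $\tilde q$ gives a map $V_{R'}\to(K_R/J_R)\otimes_RR'$ of free $R'$-modules. Its rank over $\Omega$ is $\dim pV_\Omega$, which is at most $d/2$ by Proposition \ref{focal} (1). The same bound then holds for its reduction, so $s$ satisfies (c). This proves (1). The function field of $S$ is purely transcendental over $L$, so $s$ is nondegenerate by Lemma \ref{nondeg}.

It remains to bound $\td_L\Phi(s)$. By linearity, \eqref{eqlimit} extends to $Q_R\otimes_RR'$. Thus
\[ p=\sum t_j'c_j(T)+\lambda\sum u_j'b_j, \]
where $\mathbf t'$ and $\mathbf u'$ have entries in $R'$, and reduce to the coordinates of the nonzero vectors $t\dot q$ and $u\pi(\dot q)$. Let $M\subset\Omega$ be the field generated over $L'$ by $T$ and the ratios of the coordinates of $p$. It contains the ratios of the $t_j'$ and the ratios of the $u_j'$. Hence the residue field of $M\cap R'$ contains affine coordinates for $\Phi(s)$.

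By Proposition \ref{focal} (2), $M$ has transcendence degree $\leq d/2+i-2$ over $L'$. The valuation is trivial on $L'$. It is nontrivial on $M$, since $T^2+a=\lambda^2B(\mathbf u)/A(\mathbf t)$. The residue field of $M\cap R'$ therefore has transcendence degree $\leq d/2+i-3$ over $L'$, and (3) follows. \end{proof}
\end{proposition}

\section{Applications to the splitting pattern}

\subsection{Intersection numbers on $S$.} We keep the assumptions of \S 5. Let $x$ and $y$ be the pullbacks to $S$ of the hyperplane classes of $\PP(W)$ and $\PP(U)$, and let $e=c_1(\mathcal E^\vee)$. We regard these as operators on Chow groups modulo 2 (cf. \cite{Fulton}). If $\Theta\in\mathbb F_2[x,y,e]$ is homogeneous of degree $\dim S$, we write $\int\Theta\in\mathbb F_2$ for the degree of $\Theta\cap[S]$. By Proposition \ref{family} (2), the class $e^{i-2}\cap[S]$ pushes forward to $[\PP]$. Since $x^k$ and $y^{k'}$ act as zero, it follows that
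\begin{equation}\label{eqone} \int x^{k-1}y^{k'-1}(x+e)^{j-1}(y+e)^{j'-1}=1\qquad\text{if } j,j'\geq1\text{ and }j+j'=i. \end{equation}
Put $\mu=x(x+e)$ and $\mu'=y(y+e)$.

\begin{proposition}\label{vanishing} Let $\omega\in\{1,x,y,xy\}$, and let $l,l',m\geq0$ be such that $\int\omega\mu^l\mu'^{\,l'}e^m=1$. Then $\omega=xy$, and $m+2$ is a power of 2.
\begin{proof} Let $S^\circ\subset S$ be the open set of nondegenerate points. By Lemma \ref{nondeg}, it contains every closed point of odd degree. For a closed subvariety $C\subset S$ which meets $S^\circ$, let $\delta(C)$ be the dimension of the closure of the irreducible set $\Phi(C\cap S^\circ)$. This number does not increase on passing to a subvariety.

We first show that intersecting with $\mu$ lowers $\delta$. By (a) and (b), multiplication defines a map
\[ \mathcal A=\mathcal O_{\PP(W)}(-1)\otimes(\mathcal G/\mathcal J)\longrightarrow W\otimes\mathcal O_S. \]
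The bundle $\mathcal G/\mathcal J$ is an extension of $\mathcal E$ by $\mathcal O_S$, so $c_2(\mathcal A^\vee)=\mu$. Given $C$ as above, choose a linear form $\ell$ on $W$ which does not vanish identically on $\Phi(C\cap S^\circ)$. It defines a section of $\mathcal A^\vee$, whose zero locus $Z$ is given by $\ell(tG)=0$. The class $\mu\cap[C]$ is represented by a cycle supported on $C\cap Z$. Since $\dot q\in G$, the form $\ell$ vanishes on $\Phi(Z\cap S^\circ)$. Every component $C'$ of this cycle which meets $S^\circ$ therefore has $\delta(C')<\delta(C)$. The same argument applies to $\mu'$, using the map $\mathcal O_{\PP(U)}(-1)\otimes(\mathcal G/\mathcal J)\to U\otimes\mathcal O_S$.

Now apply the factors of $\omega\mu^l\mu'^{\,l'}$ to $[S]$ one at a time, and at each stage retain a component whose contribution to the integral is odd. Such a component has a closed point of odd degree, so it meets $S^\circ$. We end with a closed subvariety $C$ of dimension $m$ such that $e^m\cap[C]$ has odd degree. By Proposition \ref{family} (3),
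\[ \delta(C)\leq d/2+i-3-l-l'. \]
On $S^\circ$, the map $\pi$ embeds $\mathcal E$ as a subbundle of $(H/L)\otimes\mathcal O$. This gives a morphism $\gamma\colon C\cap S^\circ\to\PP(H/L)$ with $\gamma^*\mathcal O(1)\simeq\mathcal E^\vee$. By Lemma \ref{image}, the closure of its image has dimension $m$ and odd degree.

At a geometric generic point $([t],[u],J,G)$ of $C$, the element $u$ is a unit of $H_\Omega$. Hence $\pi(\dot q)\in pH_\Omega$ for $p=u\pi(\dot q)$, and we have $p^2=0$ and $\td_L[p]\leq\delta(C)$. Proposition \ref{odd} now gives an integer $r\geq0$ with
\[ m\leq2^{r+1}-2\leq2\delta(C)\leq d+2i-6-2l-2l'=m+\deg\omega-2. \]
The last equality holds because $\deg\omega+2l+2l'+m=\dim S=d+2i-4$. It follows that $\deg\omega=2$ and $m+2=2^{r+1}$. \end{proof}
\end{proposition}

\subsection{The gaps.} We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}] Put $i=i_1(\phi)$, $k=i_0(\phi_L)$, $k'=\dim(\phi_L)_{an}$ and $P=2^\nu$. By Proposition \ref{known} (5), $i\leq P$. Suppose that $k\equiv j\pmod P$ for some $j\in[1,i-1]$, and put $j'=i-j$. Then $i\geq2$ and $k>0$. Since $k+k'=d+i$, we can write
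\[ k=Pg+j,\qquad k'=Pg'+j', \]
where $g,g'\geq0$ and $g+g'=d/P$ is odd.

We may assume that $L$ is finitely generated over $F$. It is then obtained from a separable extension of $F$ by a finite chain of inseparable quadratic extensions. By Proposition \ref{known} (1), the defect index is zero at the bottom of this chain. Replace $L$ by the first field of the chain over which the index equals $k$. Then (A1) and (A2) hold, and we have the variety $S$. By \eqref{eqone},
\[ \int\Theta=1,\qquad\text{where }\Theta=\mu^{j-1}\mu'^{\,j'-1}x^{Pg}y^{Pg'}. \]

The polynomial ring $\mathbb F_2[x,y,e]$ is free over $\mathbb F_2[\mu,\mu',e]$, with basis $1,x,y,xy$. By Proposition \ref{vanishing}, the coefficient of $xy$ in $\Theta$ must contain a monomial $\mu^l\mu'^{\,l'}e^m$ for which $m+2$ is a power of 2. Let us compute this coefficient.

For $c\geq0$, write $x^c=f_c+xh_c$ with $f_c,h_c\in\mathbb F_2[\mu,e]$. The substitution $x\mapsto x+e$ fixes $\mu$, so $eh_c=x^c+(x+e)^c$. Raising this to the power $P$ gives $h_{Pc}=e^{P-1}h_c^P$. Define $h_c'\in\mathbb F_2[\mu',e]$ in the same way, using $y$. The coefficient of $xy$ in $\Theta$ is then
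\[ \mu^{j-1}\mu'^{\,j'-1}e^{2P-2}(h_gh'_{g'})^P. \]
The polynomial $h_gh'_{g'}$ is zero or homogeneous of odd degree $g+g'-2$. As $\mu$ and $\mu'$ have degree 2, each of its monomials contains $e$ to an odd power $m_0$. Every exponent $m$ of $e$ in our coefficient therefore satisfies
\[ m+2=P(m_0+2),\qquad\text{with } m_0+2\text{ odd and}\geq3. \]
This is never a power of 2, and we have reached a contradiction. \end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}] If $D<i_0(\phi_L)<D+i_1(\phi)$, then $\dim(\phi_L)_{an}>d-D>d/2$, and Theorem \ref{main} is contradicted. This proves the first assertion. In \eqref{eqD}, both $d$ and $d_l$ are positive odd multiples of $2^{r_s}$, and $d_l\leq d$. Hence $\nu=r_s$, and $D_l(d)$ is a multiple of $2^\nu$ lying in $[0,d/2)$. Conjecture \ref{conj} follows. \end{proof}

\subsection{Optimality.} The remaining indices are realised by subforms of multiples of quasi-Pfister forms.

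\begin{example}\label{multiple} Let $\nu\geq0$ and $m\geq1$, and let $F=\mathbb F_2(a_1,\dots,a_\nu,b_0,\dots,b_m)$ be a rational function field. Put $P=2^\nu$ and
\[ \rho=\form{1,a_1}\otimes\dots\otimes\form{1,a_\nu},\qquad\psi=\rho\otimes\form{b_0,\dots,b_m}. \]
The form $\psi$ is anisotropic. For any extension $E$ of $F$, the space $D(\psi_E)$ is spanned by $m+1$ elements over the field $D(\rho_E)$, whose degree over $E^2$ divides $P$. If $\psi_E$ is isotropic, it follows that
\[ \dim(\psi_E)_{an}\leq\max\{Pm,\tfrac12P(m+1)\}=Pm. \]
Hence $i_1(\psi)\geq P$. Over $F(\sqrt{b_0b_1})$ the defect index of $\psi$ is exactly $P$, so $i_1(\psi)=P$ by Proposition \ref{known} (3). By Proposition \ref{known} (4), every subform $\phi\subset\psi$ of dimension $Pm+i$ with $i\geq1$ has $i_1(\phi)=i$. \end{example}

\begin{proof}[Proof of Theorem \ref{list}] Assume (1). Then $\dim(\phi_L)_{an}\geq N/2>(N-i)/2$, so (2) follows from Proposition \ref{known} (5) and Theorem \ref{main}.

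Now assume (2). Write $N-i=Pm$ with $P=2^\nu$ and $m$ odd, and use the notation of Example \ref{multiple}. If $k=0$, take $L=F$ and any $N$-dimensional subform of $\psi$. Otherwise, write $k=Pg+r$ with $g\geq0$ and $i\leq r\leq P$. Let $\rho^{(c)}$ be the subform of $\rho$ given by its first $c$ coefficients, and put
\[ \phi=b_0\rho^{(r)}\oplus b_1\rho\oplus\dots\oplus b_{m-1}\rho\oplus b_m\rho^{(P+i-r)}. \]
Then $\dim\phi=N$ and $i_1(\phi)=i$. The inequality $2k\leq N$ gives $2g<m$. Hence $g+1\leq m-1$ if $m\geq3$. If $m=1$, the same inequality gives $g=0$ and $r\leq P+i-r$.

Let $L=F(\sqrt{b_0b_{g+1}},\dots,\sqrt{b_gb_{g+1}})$. In both cases, the summands of $\phi$ numbered $0,\dots,g$ become isomorphic over $L$ to subforms of the summand numbered $g+1$. The sum of the summands numbered $g+1,\dots,m$ stays anisotropic, because $L$ is purely transcendental over $\mathbb F_2(a_1,\dots,a_\nu,b_{g+1},\dots,b_m)$. Thus $i_0(\phi_L)=r+Pg=k$. \end{proof}

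\begin{remarks}\label{final} We end by discussing the limits of these results.
\begin{enumerate}
\item[$\mathrm{(1)}$] For $i\leq2$, the list of possible triples $(N,i,k)$ is now known without any restriction on $k$. Indeed, take $P=i$ in Example \ref{multiple}, with $m$ arbitrary. Adjoining square roots of the $a_j$ and of some of the $b_0b_j$, we can give the anisotropic part of $\psi$ any dimension in $[1,m+1]$. Hence, if $i=1$, or if $i=2$ and $N$ is even, every $k$ with $N/2\leq k<N$ occurs.
\item[$\mathrm{(2)}$] In particular, if $i=2$ and $d\equiv2\pmod4$, then the odd index $k=d/2+2$ occurs, with $\dim(\phi_L)_{an}=d/2$. The strict inequality in Theorem \ref{main} is therefore necessary.
\item[$\mathrm{(3)}$] For $i\geq3$ there can be further restrictions on the indices $k>N/2$. For instance, if $i=d$, then $\phi$ is similar to a quasi-Pfister form (\cite[Theorem 7.14]{Hoffmann2}), and $\dim(\phi_L)_{an}$ is always a power of 2. We have not determined these restrictions in general.
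\item[$\mathrm{(4)}$] Our argument is specific to quasilinear forms of degree 2. We do not know whether Corollary \ref{gaps} holds for the Witt indices of nondegenerate quadratic forms, where it would strengthen Theorem \ref{vishik}. Nor do we know whether it has an analogue for quasilinear forms of odd prime degree.
\end{enumerate}
\end{remarks}

\appendix

\section{Degrees modulo 2}

We record the standard fact about zero-cycles which was used in \S 4 and \S 6.

\begin{lemma}\label{image} Let $C$ be a projective variety of dimension $m$ over a field, and let $\mathcal L$ be a line bundle on $C$ such that $c_1(\mathcal L)^m\cap[C]$ has odd degree. Let $C^\circ\subset C$ be an open subset containing every closed point of odd degree, and let $\gamma\colon C^\circ\to\PP^r$ be a morphism with $\gamma^*\mathcal O(1)\simeq\mathcal L|_{C^\circ}$. Then the closure of $\gamma(C^\circ)$ has dimension $m$ and odd degree.
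\begin{proof} The variety $C$ has a closed point of odd degree, so $C^\circ$ is nonempty. Let $\widetilde C\subset C\times\PP^r$ be the closure of the graph of $\gamma$, with projections $f$ to $C$ and $g$ to $\PP^r$. The map $f$ is an isomorphism over $C^\circ$. The classes
\[ c_1(f^*\mathcal L)^m\cap[\widetilde C]\qquad\text{and}\qquad c_1(g^*\mathcal O(1))^m\cap[\widetilde C] \]
agree on $f^{-1}(C^\circ)$. By the localisation sequence (\cite[Proposition 1.8]{Fulton}), their difference is represented by a zero-cycle supported on the complement, where all closed points have even degree. The first class has odd degree by the projection formula for $f$, and hence so does the second. The projection formula for $g$ now shows that $g_*[\widetilde C]$ is an $m$-dimensional cycle of odd degree, which proves the lemma. \end{proof}
\end{lemma}

\end{document}
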